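# The Baumgartner–Hajnal theorem and singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that GCH does not imply the analogue of the Baumgartner–Hajnal theorem for successors of singular cardinals. If $0^\sharp$ does not exist and $\mu$ is singular of uncountable cofinality, then $\mu^+\not\to(\mu^3\cdot\omega_2)^2_2$ and $\mu^+\not\to[\mu^\omega]^2_\omega$. For all these cardinals this gives a negative answer in $L$ to a question of Erdős and Hajnal. The proof uses walks on ordinals which are defined from a Silver machine and are preserved by condensation.

## 1. Introduction

Baumgartner and Hajnal [BH] proved that $\omega_1\to(\alpha)^2_k$ for all countable $\alpha$ and finite $k$. This settled the first case of a question going back to Erdős and Hajnal [EH]: does GCH imply
$$\kappa^+\to(\alpha)^2_2\quad\text{for all }\alpha<\kappa^+\,?\tag{$*_\kappa$}$$

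Most later work concerns regular $\kappa$. Under GCH the Erdős–Rado theorem gives $\alpha=\kappa+1$, and [BHT] reaches $\kappa+\xi$ whenever $2^{|\xi|}<\kappa$. Foreman and Hajnal [FH] go much further for measurable $\kappa$. In the other direction, work of Prikry [Pr], Rebholz [Re] and Kanamori [Ka1] shows that $(*_\kappa)$ can fail at regular uncountable cardinals which are not weakly compact.

Less is known for a singular cardinal $\mu$. Todorcevic showed under GCH that $\mu^+\not\to(\mu^+,\mu+2)^2$ (see [BHT, §4]), which does not decide $(*_\mu)$. Shelah [Sh] derived a positive polarised relation from the failure of GCH at a strong limit $\mu$. We know of no earlier model of GCH in which $(*_\mu)$ has been shown to fail. We will prove that, unless $0^\sharp$ exists,
$$\mu^+\not\to(\mu^3\cdot\omega_2)^2_2\qquad\text{and}\qquad\mu^+\not\to[\mu^\omega]^2_\omega$$
for every singular $\mu$ of uncountable cofinality. Products and powers in these relations are ordinal operations. The second relation says that some colouring of pairs takes all $\omega$ colours on every set of order type $\mu^\omega$. Our method does not cover countable cofinality.

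Section 2 collects what we need about Silver machines. In Section 3 we define the walks and show that each walk below $\mu^+$ is reproduced exactly at all large enough levels below $\mu$. In Section 4 we use this to let an ordinal $x<b$ recover a walk which arrives at $b$ from above. Section 5 colours $\{x,b\}$ by comparing that walk with the walk from $b$ to $x$, and Section 6 lists open questions.

Walks and their codes are due to Todorcevic [To]. Ours are built from the hulls used in the machine proof of $\square$; see [De, Chapter IX] and [FK]. Square sequences which cohere across different cardinals appear in [DJS], [SS] and [CFM]. Colouring two sequences by the way they interleave goes back to Specker [Sp].

## 2. Machines and states

Finite sets of ordinals are well-ordered by setting $p<q$ iff $\max(p\triangle q)\in q$.

Let $M=(\mathrm{On},<,h_i)_{i<\omega}$, where the $h_i$ are partial functions of finite arity. We write $M_\delta$ for the restriction of $M$ to $\delta$, in which a function is undefined if its value is not below $\delta$. We write $M_\delta[A]$ for the closure of $A\cap\delta$ in $M_\delta$. For the following theorem see [De, Chapter IX].

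**Theorem 2.1 (Silver).** *There is such a structure $M$, definable in $L$, with the following properties in $L$.*

- **(M1)** *The order isomorphism of $M_\delta[A]$ with its order type $\bar\delta$ is an isomorphism between the induced substructure of $M_\delta$ and $M_{\bar\delta}$.*
- **(M2)** *For every $\delta$ there is a finite $F\subseteq\delta$ such that $M_{\delta+1}[A]\subseteq M_\delta[A\cup F]\cup\{\delta\}$ for all $A$.*
- **(M3)** *If $\gamma\in A$ and the ordinal $\xi$ is definable over $L_\gamma$ from elements of $A$, then $\xi\in M_\delta[A]$ for some $\delta$.* ⊣

We assume that the successor function is among the $h_i$, since adding it preserves all three properties.

Consider the terms built from the $h_i$, variables $v_0,v_1,\dots$, and a constant for each ordinal. Use Gödel pairing to fix a primitive recursive enumeration $\langle t_\nu\mid\nu\in\mathrm{On}\rangle$ of them. Call $\lambda$ **closed** if the $t_\nu$ with $\nu<\lambda$ are exactly the terms whose constants are below $\lambda$. We choose the enumeration so that every uncountable cardinal of $L$ is closed.

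**Definition 2.2.** Let $\lambda$ be closed. An ordinal $\delta$ is a **$\lambda$-state** if $\delta=M_\delta[\lambda\cup p]$ for some finite $p\subseteq\delta$. The least such $p$ is the **parameter** of $\delta$. For an ordinal $\eta\le\delta$ with $p\subseteq\eta$ and a closed $\lambda'\le\lambda$, put
$$[\delta,\eta,\lambda']:=\operatorname{otp}M_\eta[\lambda'\cup p].$$
We call $\delta|\eta:=[\delta,\eta,\lambda]$ a **cut** of $\delta$, and $\delta^{(\lambda')}:=[\delta,\delta,\lambda']$ a **shadow** of $\delta$.

For $\nu<\lambda$, say that $t_\nu$ **converges** in $\delta$ if it has a value in $M_\delta$ when the variables are interpreted by the increasing enumeration of $p$. In that case $\|\nu\|_\delta$ is the least ordinal above all elements of $p$ and all values of subterms of $t_\nu$. ⊣

Thus $\|\nu\|_\delta$ is a successor ordinal, and $M_\eta[\lambda'\cup p]$ consists of the values of the $t_\nu$ with $\nu<\lambda'$ and $\|\nu\|_\delta\le\eta$. The cut $\delta|\eta$ is at most $\eta$ and is non-decreasing in $\eta$.

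**Lemma 2.3.** *If $\delta+1$ is a $\lambda$-state then so is $\delta$. The $\lambda$-states form a cofinal subset of $(\lambda^+)^L$.*

*Proof.* The first statement follows from (M2). Every $\lambda$-state has size at most $|\lambda|$ in $L$. Given a nonzero $\gamma<(\lambda^+)^L$, choose a limit $\beta$ such that $L_\beta$ contains a surjection from $\lambda$ onto $\gamma$. By (M3), $\gamma\subseteq M_\delta[\lambda\cup\{\lambda,\gamma,\beta\}]$ for large $\delta$. By (M1) the order type of this set is a $\lambda$-state, and it is at least $\gamma$. ∎

**Lemma 2.4.** *In the situation of Definition 2.2, let $\pi$ collapse $M_\eta[\lambda'\cup p]$ onto $\bar\delta=[\delta,\eta,\lambda']$.*

1. *$\bar\delta$ is a $\lambda'$-state with parameter $\pi[p]$.*
2. *For $\nu<\lambda'$, the term $t_\nu$ converges in $\bar\delta$ iff it converges in $\delta$ with $\|\nu\|_\delta\le\eta$. In that case $\bar\delta\,|\,\|\nu\|_{\bar\delta}=[\delta,\|\nu\|_\delta,\lambda']$.*
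3. *$(\delta|\eta)^{(\lambda')}=[\delta,\eta,\lambda']$.*

*Proof.* The map $\pi$ fixes the ordinals below $\min(\lambda',\eta)$, so $\lambda'\cup\pi[p]$ generates $M_{\bar\delta}$. Suppose that $\lambda'\cup q$ also does, with $q<\pi[p]$. Then $p\subseteq M_\eta[\lambda'\cup\pi^{-1}[q]]$, so $\lambda\cup\pi^{-1}[q]$ generates $M_\delta$. As $\pi^{-1}[q]<p$, this contradicts the choice of $p$, and (1) follows.

So $\pi$ is an isomorphism which fixes the relevant constants and sends parameter to parameter. This gives (2). The same observation for the collapse of $M_\eta[\lambda\cup p]$ gives (3). ∎

**Lemma 2.5.** *Let $a$ and $\delta$ be $\lambda$-states, and suppose that $a<\delta|\eta$ with $\eta$ a limit ordinal. Then $a<\delta|\eta'$ for some $\eta'<\eta$.*

*Proof.* Let $p$ and $q$ be the parameters of $\delta$ and $a$, and let $\pi$ collapse $M_\eta[\lambda\cup p]$. Choose $\eta'<\eta$ such that $M_{\eta'}[\lambda\cup p]$ includes $p$ and $\pi^{-1}[q\cup\{a\}]$.

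Every $\xi<a$ is computed from $\lambda\cup q$ with all intermediate values below $a$. The preimage of this computation stays below $\pi^{-1}(a)<\eta'$. Hence $\pi^{-1}[a+1]\subseteq M_{\eta'}[\lambda\cup p]$, and $\delta|\eta'>a$. ∎

## 3. Walks

**Definition 3.1.** Let $b\le\delta$ be $\lambda$-states. The **walk** from $\delta$ to $b$ stops if $\delta=b$. Otherwise it takes the following step and continues from the state reached.

- If $\delta$ is a successor, it goes to $\delta-1$, with label $0$.
- If $\delta$ is a limit, the label is the least $\nu<\lambda$ such that $t_\nu$ converges in $\delta$ and $\delta|\|\nu\|_\delta>b$. It goes to $\delta|\|\nu\|_\delta$.

The **code** $w_\lambda(b,\delta)$ is the sequence of labels. ⊣

In the limit case, Lemma 2.5 gives an $\eta<\delta$ with $\delta|\eta>b$, and any $\nu<\lambda$ for which $t_\nu$ has value $\eta$ is a candidate. Each step reaches a smaller $\lambda$-state which is at least $b$, so the walk is finite and ends at $b$.

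The current state and the label determine the next state. At a fixed state, the label is non-decreasing as a function of the target. Consequently:

- **(W1)** If $b\le b'<\delta$, the first entry of $w_\lambda(b,\delta)$ is at most that of $w_\lambda(b',\delta)$. If $b<b'$ and the two codes have equal length, the former is lexicographically smaller.
- **(W2)** The target $b$ is definable from $\lambda$, $M_\delta$ and $w_\lambda(b,\delta)$.

### Changing the starting point

The next lemma plays the role of the coherence of a $\square$-sequence.

**Lemma 3.2.** *Let $\langle b_i\rangle$ be a strictly increasing sequence of $\lambda$-states of limit length, and let $\delta,\delta'$ be $\lambda$-states above all the $b_i$. Suppose that the first entries of the codes $w_\lambda(b_i,\delta)$ are not eventually constant. Then there is a finite sequence $u$ such that, for all large $i$,*
$$w_\lambda(b_i,\delta')=u^\frown w_\lambda(b_i,\delta).$$

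*Proof.* Let $\varepsilon$ be the least $\lambda$-state above all the $b_i$. It is a limit ordinal by Lemma 2.3.

> *Claim 3.2.1.* For every $\delta$ as in the statement and every $i$, $w_\lambda(b_i,\delta)=w_\lambda(b_i,\varepsilon)$.
>
> *Proof of claim.* The state $\delta$ must be a limit. Let $\nu_i$ be the first label of the walk from $\delta$ to $b_i$. For each $i$ there is a $j>i$ with $\nu_j>\nu_i$, and then
> $$b_i<\delta|\|\nu_i\|_\delta\le b_j<\delta|\|\nu_j\|_\delta.$$
> So $\eta:=\sup_i\|\nu_i\|_\delta$ is a limit and $\delta|\eta$ is above all the $b_i$. By Lemma 2.5, every state below $\delta|\eta$ is below some $b_j$. Thus $\delta|\eta=\varepsilon$. Lemma 2.4(2) now shows that the walks to $b_i$ from $\delta$ and from $\varepsilon$ have the same first label and reach the same next state. ⊣

Now start at $\delta'$. As long as the next labels of the walks to the $b_i$ are eventually constant, these walks move, for large $i$, to a common smaller state which is still above all the $b_i$. After finitely many steps we reach a state to which the claim applies. Let $u$ list the labels used so far. ∎

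### Passing to shadows

For the rest of the paper, $\mu$ is a singular cardinal of cofinality $\rho>\omega$, and $w$ means $w_\mu$.

**Theorem 3.3.** *Let $b\le\delta$ be $\mu$-states. For all large enough closed $\lambda<\mu$ we have $b^{(\lambda)}\le\delta^{(\lambda)}$ and*
$$w_\lambda(b^{(\lambda)},\delta^{(\lambda)})=w(b,\delta).$$

*Proof.* Write $p_a$ for the parameter of a $\mu$-state $a$. Any finite subset of $a$ is included in $M_a[\lambda\cup p_a]$ for all large $\lambda$. If $a<a'$ are $\mu$-states and $p_a\cup\{a\}\subseteq M_{a'}[\lambda\cup p_{a'}]$, then $M_a[\lambda\cup p_a]$ is included in the part of this set below $a$. Hence
$$a<a'\ \Longrightarrow\ a^{(\lambda)}<a'^{(\lambda)}\text{ for all large }\lambda.\tag{1}$$

We argue by induction on $\delta$, and may assume $b<\delta$. Let the first step have label $\nu$ and reach $\delta_1$. It suffices to show that, for large $\lambda$, the first step from $\delta^{(\lambda)}$ towards $b^{(\lambda)}$ has label $\nu$ and reaches $\delta_1^{(\lambda)}$.

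Suppose that $\delta=\delta_1+1$. Then for large $\lambda$,
$$M_\delta[\lambda\cup p_\delta]=M_{\delta_1}[\lambda\cup p_{\delta_1}]\cup\{\delta_1\}.$$
Here $\supseteq$ holds once the left side includes $p_{\delta_1}\cup\{\delta_1\}$. By (M2), $\subseteq$ holds once the right side includes $p_\delta$ and the finite set $F$ for $\delta_1$. So $\delta^{(\lambda)}=\delta_1^{(\lambda)}+1$, as required.

Suppose that $\delta$ is a limit. Then so is $\delta^{(\lambda)}$, because the machine contains the successor function. By Lemma 2.4, for $\nu'<\lambda$ the term $t_{\nu'}$ converges in $\delta^{(\lambda)}$ iff it converges in $\delta$. The corresponding cut of $\delta^{(\lambda)}$ is then $(\delta|\|\nu'\|_\delta)^{(\lambda)}$. For $\nu'=\nu$ this is $\delta_1^{(\lambda)}$, which by (1) exceeds $b^{(\lambda)}$ for large $\lambda$.

It remains to exclude all $\nu'<\nu$ for which $t_{\nu'}$ converges. If there are any, let $\eta$ be the supremum of the ordinals $\|\nu'\|_\delta$. The minimality of $\nu$ and Lemma 2.5 give $\delta|\eta\le b$. By (1), for large $\lambda$ all the corresponding cuts of $\delta^{(\lambda)}$ are at most
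$$[\delta,\eta,\lambda]=(\delta|\eta)^{(\lambda)}\le b^{(\lambda)}.\qquad\blacksquare$$

## 4. The view from below

From now on we assume that $0^\sharp$ does not exist. We need two classical results; see [De, Chapter V] and [Ka2, §§19, 21].

**Theorem 4.1 (Jensen).** *If $0^\sharp$ does not exist, then $(\mu^+)^L=\mu^+$, and every ordinal $m\ge\omega_2$ which is regular in $L$ has uncountable cofinality.* ⊣

**Theorem 4.2 (Kunen).** *Let $L_\alpha\models\mathsf{ZFC}^-$ have largest cardinal $m$, and let $W$ be a normal $L_\alpha$-ultrafilter on $m$. Suppose that $W\cap L_\zeta\in L_\alpha$ for all $\zeta<\alpha$, and that any countably many members of $W$ have a common element. Then $0^\sharp$ exists.* ⊣

Let $S$ be the set of $\mu$-states above $\mu$. It is cofinal in $\mu^+$, so it suffices to colour pairs from $S$. For a set $Z$, let $\operatorname{Hull}(Z)$ be the elementary substructure of $(L_{\mu^+},\in,M_{\mu^+})$ consisting of the elements definable from members of $Z$.

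### Tops

Call $m<\mu$ **critical** for $b\in S$ if $m\notin P:=\operatorname{Hull}(m\cup\{b\})$. In this case the inverse collapse $\pi:L_\gamma\to P$ has critical point $m$. So $m$ is a regular uncountable cardinal of $L_\gamma$, and in particular it is closed. Put
$$m^*:=\pi(m),\qquad\alpha:=(m^+)^{L_\gamma},\qquad W:=\{A\cap m\mid A\in P,\ m\in A\subseteq m^*\},$$
where $\alpha=\gamma$ if $m$ is the largest cardinal of $L_\gamma$.

Then $\alpha<(m^+)^L$, and $W\in L$ is an ultrafilter on $\mathcal P(m)\cap L_\alpha$. It is normal over $L_\alpha$, because a regressive function in $P$ sends $m$ to an element of $P$.

We also have $b^{(m)}<\alpha$. Indeed, if $p$ is the parameter of $b$, elementarity gives $P\cap M_b[m^*\cup p]=M_b[m\cup p]$. Hence $\pi(b^{(m)})=b^{(m^*)}$, which has size at most $m^*$ in $L$.

**Definition 4.3.** Let $m$ be critical for $b$. We define an ordinal $\zeta(m,b)$ by cases.

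- If $m$ is a singular ordinal in $L$, then $\zeta(m,b)$ is the least $\zeta$ such that $L_{\zeta+1}$ contains a cofinal map from a smaller ordinal into $m$.
- If $m$ is regular in $L$, set $\zeta_0=m$. As long as $\zeta_\iota\le\alpha$, let $\zeta_{\iota+1}$ be the least $\zeta>\zeta_\iota$ with $W\cap L_{\zeta_\iota}\in L_\zeta$, and take suprema at limits. Then $\zeta(m,b)$ is the first $\zeta_\iota$ above $\alpha$.

In both cases $\alpha\le\zeta(m,b)<(m^+)^L$. Let $\operatorname{top}(m,b)$ be the least $m$-state which is at least $\zeta(m,b)$. ⊣

Thus $\operatorname{top}(m,b)>b^{(m)}$. The point of the definition is that tops stabilise.

**Lemma 4.4.** *Let $\theta$ be regular and uncountable, and let $m\ge\omega_2$ be critical for each $b_j$, $j<\theta$. Suppose that the hulls $\operatorname{Hull}(m\cup\{b_j\})$ are $\subseteq$-increasing. Then $\operatorname{top}(m,b_j)$ is eventually constant.*

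*Proof.* If $m$ is singular in $L$, the top depends only on $m$. So assume that $m$ is regular in $L$, and let $\pi_j,m_j^*,\alpha_j,W_j$ be as above.

The ordinal $m_j^*$ is the least one above $m$ in the $j$th hull. It is therefore non-increasing in $j$, and we may assume that it is constant. For $i<j$ the elementary map $\pi_j^{-1}\pi_i$ then fixes $m+1$ pointwise. Hence $L_{\alpha_i}\preceq L_{\alpha_j}$ and $W_i=W_j\cap L_{\alpha_i}$. If the $\alpha_j$ are eventually constant, we are done.

Otherwise $\alpha:=\sup_j\alpha_j$ has cofinality $\theta$. Also $L_\alpha\models\mathsf{ZFC}^-$ has largest cardinal $m$, and $W:=\bigcup_jW_j$ is a normal $L_\alpha$-ultrafilter. Run the recursion of Definition 4.3 with $W$ until the first $\iota$ with $\zeta_\iota\ge\alpha$. A step from an ordinal $\le\alpha_j$ is the same for $W$ as for $W_j$. So if $\iota=\iota'+1$, then $\zeta(m,b_j)=\zeta_\iota$ as soon as $\alpha_j\ge\zeta_{\iota'}$, and we are done.

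Suppose that $\iota$ is a limit. Then $W\cap L_\zeta\in L_\alpha$ for every $\zeta<\alpha$. Any countably many members of $W$ lie in one such set, which has an enumeration of length $m$ in $L_\alpha$. By Theorem 4.1 they all occur in a proper initial segment of that enumeration. The intersection of this segment belongs to $W$, so it is non-empty. Theorem 4.2 now gives $0^\sharp$, a contradiction. ∎

### Recovering a walk

For $x<b$ in $S$ we have $x\in\operatorname{Hull}(\mu\cup\{b\})$. Let $m(x,b)$ be the least $m$ with $x\in\operatorname{Hull}((m+1)\cup\{b\})$. If this $m$ is nonzero, then $x\notin\operatorname{Hull}(m\cup\{b\})$, so $m$ is critical for $b$.

**Definition 4.5.** Let $x<b$ be in $S$ and $m=m(x,b)$. The **view** of $b$ from $x$ is
$$v(x,b):=w_m\big(b^{(m)},\operatorname{top}(m,b)\big).$$
If $m=0$ it is the empty sequence. ⊣

Fix $\theta\in\{\omega_1,\omega_2\}$ different from $\rho$. Then every function from an unbounded subset of $\theta$ into $\mu$, or into $\rho$, is bounded on an unbounded set.

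**Theorem 4.6.** *Let $\langle b_j\mid j<\theta\rangle$ be an increasing sequence in $S$ below some $\varepsilon\in S$, and suppose that the first entries of the codes $w(b_j,\varepsilon)$ are strictly increasing. Then there are an unbounded $J\subseteq\theta$ and a set $Z$ of size less than $\mu$ with the following property. For every $x\in(S\cap b_0)\setminus Z$, the code $w(b_j,\varepsilon)$ is a final segment of $v(x,b_j)$ for all large $j\in J$.*

*Proof.* After thinning out and reindexing, we find a $t\in[\omega_2,\mu)$ such that, for every $j$, the entries of $w(b_j,\varepsilon)$ are below $t$ and Theorem 3.3 applies to $b_j$ and $\varepsilon$ at all closed $\lambda\in[t,\mu)$.

For each limit $j<\theta$, Lemma 3.2 gives an $r_j<j$ and a finite sequence $u_j$ with
$$w(b_i,b_j)=u_j{}^\frown w(b_i,\varepsilon)\qquad(r_j\le i<j).$$
Apply Fodor's lemma, thin out again and increase $t$. We obtain an unbounded set $J$ of limit ordinals on which $r_j$ is constant and the entries of $u_j$ are below $t$. By (W2),
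$$b_i\in\operatorname{Hull}(t\cup\{b_j\})\qquad\text{for }i<j\text{ in }J.\tag{2}$$

Let $Z:=\operatorname{Hull}(t\cup\{b_j\mid j\in J\})$, and take $x\in(S\cap b_0)\setminus Z$. Then $m(x,b_j)\ge t$ for all $j\in J$. By (2) these ordinals are non-increasing along $J$, so they have an eventual value $m$. By (2) and Lemma 4.4, $\operatorname{top}(m,b_j)$ has an eventual value $\delta$ along $J$.

The choice of $t$ gives $w_m(b_j^{(m)},\varepsilon^{(m)})=w(b_j,\varepsilon)$. The first entries of these codes are strictly increasing, so by (W1) the $b_j^{(m)}$ are too. Both $\varepsilon^{(m)}$ and $\delta$ lie above all of them. By Lemma 3.2, $w(b_j,\varepsilon)$ is a final segment of $w_m(b_j^{(m)},\delta)=v(x,b_j)$ for all large $j\in J$. ∎

## 5. The colourings

Fix an increasing sequence $\langle\mu_i\mid i<\rho\rangle$ cofinal in $\mu$. The **index** of $\nu<\mu$ is the least $i$ with $\nu<\mu_i$. In this section the positions of a finite sequence are numbered $0,1,\dots$ **from the right**. The lexicographic order is still read from the left.

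### Levels

**Lemma 5.1.** *Let $1\le N<\omega$, and let $R\subseteq S$ have order type $\mu^N$ and lie below $\varepsilon\in S$. Enumerate $R$ increasingly as $\langle x_s\mid s\in{}^N\mu\rangle$, with ${}^N\mu$ ordered lexicographically.*

*There is a subtree of ${}^{\le N}\mu$ in which every node of length less than $N$ has $\mu$ immediate successors, and on whose leaves $s$ the code $w(x_s,\varepsilon)$ has a constant length $k$. Moreover, there is a function $\ell:k\to N+1$ with the following properties.*

1. *The index of the entry at position $p$ depends only on $s\restriction\ell(p)$.*
2. *If $\ell(p)>0$, $r$ is a node of length $\ell(p)-1$ and $i<\rho$, then this index is at most $i$ for fewer than $\mu$ immediate successors of $r$.*
3. *$\ell$ takes each of the values $1,\dots,N$.*

We call $\ell(p)$ the **level** of $p$.

*Proof.* We obtain constant length, (1) and (2) for an arbitrary assignment of finite sequences to the leaves, by induction on $N$. The case $N=0$ is trivial.

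For the induction step, apply the hypothesis above each node $\langle\xi\rangle$. Since $\rho>\omega$, we may keep $\mu$ many $\xi$ which give the same length and the same level function. Raise all positive levels by one.

Treat the remaining positions in turn. If some index occurs at the position for $\mu$ many $\xi$, keep only those $\xi$ and assign level $0$. Otherwise assign level $1$. Then (2) holds, because a union of fewer than $\rho$ sets of size less than $\mu$ has size less than $\mu$.

For (3), suppose that no position has level $n$, where $1\le n\le N$. Fix a node $r$ of length $n-1$. Let $p$ be the leftmost position of level greater than $n$, and call the part of a code to the left of $p$ its *head*. If there is no such $p$, the head is the whole code.

The indices in the head are constant on the leaves above $r$, so fewer than $\mu$ heads occur there. Hence there are successors $r^\frown\xi$ and $r^\frown\xi'$, with $\xi<\xi'$, above which the lexicographically least head is the same, say $h$. Fix a leaf $s'$ above $r^\frown\xi'$ with head $h$.

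By (W1), the code of any leaf above $r^\frown\xi$ is lexicographically smaller than that of $s'$. So it also has head $h$. This is impossible if heads are whole codes. Otherwise its entry at $p$ is at most that of $s'$, which contradicts (2) because $\ell(p)>n$. ∎

### Patterns

Let $x<b$ be in $S$, and let $p$ be a position in both $w(x,b)$ and $v(x,b)$. Let $\sigma_p$ and $\tau_p$ be the indices of their respective entries at $p$. Let $I_p$ be the closed interval of ordinals with endpoints $\sigma_p$ and $\tau_p$. Call $p$ **high** if $\sigma_p>\tau_p$, and write $I_p<I_q$ if $\max I_p<\min I_q$. These notions depend only on the pair $\{x,b\}$.

**Proposition 5.2.** *Let $1\le N<\omega$ and let $X\subseteq S$ have order type $\mu^N\cdot\omega_2$. There are $k<\omega$ and $\ell:k\to N+1$, taking all the values $1,\dots,N$, with the following property. Whenever $N\in H\subseteq\{1,\dots,N\}$, there are $x<b$ in $X$ such that $w(x,b)$ and $v(x,b)$ have length at least $k$ and, for $p,q<k$:*

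1. *$p$ is high iff $\ell(p)\in H$;*
2. *if $\ell(p)<\ell(q)$ then $I_p<I_q$;*
3. *if $\ell(p)=\ell(q)>0$ then $I_p\cap I_q\ne\emptyset$.*

*Proof.* Shorten $X$ to order type $\mu^N\cdot\theta$, and let $\varepsilon$ be the least $\mu$-state above $X$. The first entry of $w(x,\varepsilon)$ is non-decreasing on $X$. It is not eventually constant, as otherwise one step would reach a smaller state above $X$.

We can therefore choose successive sets $R_j\subseteq X$ for $j<\theta$, each of order type $\mu^N$, such that the first entries on $R_j$ are smaller than those on $R_{j'}$ whenever $j<j'$.

Apply Lemma 5.1 to each $R_j$. By thinning out we arrange that:

- $k$ and $\ell$ do not depend on $j$;
- the indices at positions of level $0$ have a common bound below $\rho$;
- at each position of level $0$, the index is non-decreasing in $j$.

The last item uses $\theta\to(\theta,\omega)^2$. Call the first $\omega$ remaining sets *lower* and the others *upper*.

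Now let $H$ be given. We choose a leaf in each tree, one coordinate at a time. At stage $n\in\{1,\dots,N\}$, let $i<\rho$ bound all indices of levels less than $n$ determined so far.

If $n\in H$, first extend the nodes in the upper trees so that all their indices of level $n$ exceed $i$. This is possible by Lemma 5.1(2). Keep $\theta$ many upper sets for which these indices have a common bound $i'<\rho$. Then extend the nodes in the lower trees so that their indices of level $n$ exceed $i'$.

If $n\notin H$, treat the lower trees first and the upper trees second, again keeping $\theta$ many upper sets with bounded indices. In both cases the new indices in the lower trees are bounded, since there are only countably many.

At stage $N$ the upper trees come first, and their leaves give an increasing $\theta$-sequence of points $b_j$. Take $J$ and $Z$ from Theorem 4.6 for this sequence. When we then complete the lower leaves, we also make sure that the resulting points $x_a$, $a<\omega$, lie outside $Z$. This excludes fewer than $\mu$ choices in each tree.

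As $\theta$ is regular and uncountable, there is a single $j\in J$ such that $w(b_j,\varepsilon)$ is a final segment of $v(x_a,b_j)$ for every $a<\omega$. By Lemma 3.2, for large $a$ the code $w(x_a,\varepsilon)$ is a final segment of $w(x_a,b_j)$. Fix such an $a$, and put $x=x_a$ and $b=b_j$.

For $p<k$, the ordinals $\sigma_p$ and $\tau_p$ are now the indices we chose in the lower and the upper tree. At level $0$ we have $\sigma_p\le\tau_p$. So (1) and (2) follow from the order of our choices. For (3), every interval of level $n>0$ contains the bound $i'$ which separated the two halves of stage $n$. ∎

### The negative relations

We have no control over positions beyond $k$, and the colouring does not know $k$. We therefore read the positions from the right and stop at the first occurrence of a suitable configuration.

**Theorem 5.3.** *Assume that $0^\sharp$ does not exist, and let $\mu$ be singular of uncountable cofinality. Then $\mu^+\not\to(\mu^3\cdot\omega_2)^2_2$.*

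*Proof.* For $x<b$ in $S$, a *ladder* is a triple of positions $(p,q,r)$ such that $p$ is high and $I_p<I_q<I_r$. If there is a ladder, take one with $\max\{p,q,r\}$ least, breaking ties lexicographically. Set $c(x,b)=1$ if its middle position $q$ is high. In all other cases set $c(x,b)=0$.

Let $X\subseteq S$ have order type $\mu^3\cdot\omega_2$. Apply Proposition 5.2 with $N=3$ and with $H$ equal to $\{1,2,3\}$ or $\{1,3\}$. For the resulting pair, any three positions of levels $1,2,3$ form a ladder. So the selected ladder $(p,q,r)$ lies below $k$.

Since $p$ is high, $\ell(p)\ge1$. Clauses (2) and (3) then give $\ell(p)<\ell(q)<\ell(r)$, so $\ell(q)=2$. The pair thus has colour $1$ for the first choice of $H$ and colour $0$ for the second. ∎

**Theorem 5.4.** *Under the same assumptions, $\mu^+\not\to[\mu^\omega]^2_\omega$.*

*Proof.* For $x<b$ in $S$, a *stop* is a pair of positions $(p,q)$ such that $p$ is high, $q$ is not high and $I_p<I_q$. If there is no stop, set $c(x,b)=0$. Otherwise let $k'$ be least such that some stop lies below $k'$. Let $d$ be the largest number of pairwise disjoint intervals $I_p$ with $p<k'$ high, and set $c(x,b)=\lfloor d/3\rfloor$.

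Let $X\subseteq S$ have order type $\mu^\omega$, let $n<\omega$ and put $N=3n+3$. Apply Proposition 5.2 to a subset of $X$ of order type $\mu^N\cdot\omega_2$. Among the levels $2,\dots,N-1$, let $e$ be the one whose least position is largest. Take the pair given for $H=\{1,\dots,N\}\setminus\{e\}$.

A position of level $1$ and a position of level $e$ form a stop, so $k'\le k$. In any stop $(p,q)$ below $k$ we have $\ell(q)>\ell(p)\ge1$, and hence $\ell(q)=e$. By the choice of $e$, all the levels $2,\dots,N-1$ therefore occur below $k'$.

By clauses (1)–(3), $d$ is the number of levels in $H$ which occur below $k'$. Thus $N-3\le d\le N-1$, and the pair has colour $n$. ∎

Since $L$ satisfies GCH and $\mu^3\cdot\omega_2<\mu^4$, we obtain the following.

**Corollary 5.5.** *If $V=L$, then $(*_\mu)$ fails at every singular cardinal $\mu$ of uncountable cofinality. In particular, if ZFC is consistent, then $\mathsf{ZFC}+\mathsf{GCH}$ does not prove $\omega_{\omega_1+1}\to(\omega_{\omega_1}^{\,4})^2_2$.* ⊣

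**Corollary 5.6.** *If $\mu^+\to(\mu^4)^2_2$ for some singular $\mu$ of uncountable cofinality, then $0^\sharp$ exists.* ⊣

## 6. Questions

Uncountable cofinality was essential in Lemma 5.1, where we made the lengths of the codes constant. If $\operatorname{cf}\mu=\omega$, a set of size $\mu$ may contain fewer than $\mu$ points with codes of any one length.

**Question 6.1.** Does GCH imply $\aleph_{\omega+1}\to(\alpha)^2_2$ for all $\alpha<\aleph_{\omega+1}$? Does this hold in $L$?

We do not claim that the order type in Theorem 5.3 is optimal.

**Question 6.2.** Assume $V=L$ and let $\mu$ be singular of weakly compact cofinality. What is the least $\alpha$ with $\mu^+\not\to(\alpha)^2_2$?

## References

- [BH] J. Baumgartner and A. Hajnal, A proof (involving Martin's axiom) of a partition relation, *Fund. Math.* 78 (1973).
- [BHT] J. Baumgartner, A. Hajnal and S. Todorcevic, Extensions of the Erdős–Rado theorem, in *Finite and Infinite Combinatorics in Sets and Logic*, Kluwer, 1993. arXiv:math/9311207.
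- [CFM] J. Cummings, M. Foreman and M. Magidor, Canonical structure in the universe of set theory: part two, *Ann. Pure Appl. Logic* 142 (2006).
- [De] K. Devlin, *Constructibility*, Springer, 1984.
- [DJS] H.-D. Donder, R. Jensen and L. Stanley, Condensation-coherent global square systems, *Proc. Sympos. Pure Math.* 42 (1985).
- [EH] P. Erdős and A. Hajnal, Unsolved problems in set theory, *Proc. Sympos. Pure Math.* 13, Part I (1971).
- [FH] M. Foreman and A. Hajnal, A partition relation for successors of large cardinals, *Math. Ann.* 325 (2003).
- [FK] S. Friedman and P. Koepke, An elementary approach to the fine structure of $L$, *Bull. Symbolic Logic* 3 (1997).
- [Ka1] A. Kanamori, Partition relations for successor cardinals, *Adv. Math.* 59 (1986).
- [Ka2] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
- [Pr] K. Prikry, On a problem of Erdős, Hajnal and Rado, *Discrete Math.* 2 (1972).
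- [Re] J. Rebholz, Some consequences of the morass and diamond, *Ann. Math. Logic* 7 (1975).
- [Sh] S. Shelah, A polarized partition relation and failure of GCH at singular strong limit, *Fund. Math.* 155 (1998).
- [SS] S. Shelah and L. Stanley, The combinatorics of combinatorial coding by a real, *J. Symbolic Logic* 60 (1995). arXiv:math/9402214.
- [Sp] E. Specker, Teilmengen von Mengen mit Relationen, *Comment. Math. Helv.* 31 (1957).
- [To] S. Todorcevic, *Walks on Ordinals and Their Characteristics*, Birkhäuser, 2007.
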